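# Poincaré Map Method for Max-Plus Limit Cycles in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

Limit cycles are classified for a $(k+1)$-dimensional max-plus system, the ultradiscrete Sel'kov model with delay $k$ and slopes $D\ge T\ge1$, $D>1$. Throughout the oscillatory range, every slowly oscillating orbit reaches a single line segment in finitely many steps, whatever the dimension. The Poincaré map on this segment is a monotone circle map with one flat arc, and it allows at most two slowly oscillating cycles. For all algebraic slopes, every slowly oscillating orbit becomes exactly periodic. For every rational $T=D$ in this range there are exactly two such cycles, one stable and one unstable. Basins of the unstable cycle are located in countably many hyperplanes.

## 1 Introduction

Ultradiscretization [1] turns a subtraction-free difference equation into a piecewise linear one. Each positive variable is written as $x=e^{X/\varepsilon}$, and in the limit $\varepsilon\to+0$ products become sums and sums become maxima. The method was devised for soliton equations and has since been used for dissipative oscillators. For the Sel'kov model of glycolysis it gives [2]

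$$X_{n+1}=Y_n+2\max(0,X_n),\qquad Y_{n+1}=B-2\max(0,X_n).\tag{1}$$

For $B>0$, Ohmori and Yamazaki [2,3] showed that eq. (1) has exactly two cycles, both of period seven, and that they absorb every orbit except the fixed point. Using a Poincaré map, they proved that one is stable and the other unstable [3].

The same authors later treated general slopes [4,5]. They identified parameter regions where a pair of cycles closes after one revolution. In the gaps between these regions they observed longer cycles, which they call quasi-periodic, and described the pair as disappearing. The planar model is also a border-collision normal form with a zero determinant, whose invariant polygons and first return maps are studied in [6,7]. These planar analyses use the fact that one visit to $X\le0$ puts the orbit on a line.

Here we let the feedback pass through a chain of $k\ge1$ variables:

$$\begin{aligned}X_{n+1}&=Y^{(k)}_n+T\max(0,X_n),\\ Y^{(1)}_{n+1}&=B-D\max(0,X_n),\\ Y^{(j+1)}_{n+1}&=Y^{(j)}_n\qquad(1\le j<k).\end{aligned}\tag{2}$$

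Equation (1) is the case $k=1$, $T=D=2$. For $k\ge2$, a step taken in $X\le0$ removes only one of the $k+1$ dimensions, so a one-dimensional section is no longer evident. We assume throughout that

$$B>0,\qquad D\ge T\ge1,\qquad D>1,\qquad D>D_k(T)\equiv\max_{\rho>0}\rho^k(T-\rho)=\frac{k^kT^{k+1}}{(k+1)^{k+1}}.\tag{3}$$

The last inequality says that the linear part of eq. (2) has no positive eigenvalue. On the Sel'kov line $T=D=R$, condition (3) reads $1<R<R_k\equiv(k+1)^{1+1/k}/k$.

The fixed point has $X=B/(1+D-T)$. Any other orbit is called *slowly oscillating*, or *slow*, if $X_n$ stays on one side of this value, equality allowed, for some $k+1$ consecutive steps. For $k=1$ all nonconstant orbits are slow. We prove the following for every $k$.

**Theorem.** *Assume (3).*

*(i) Every slow orbit reaches $L=\{(X,B,\dots,B);\ X<B\}$ in finitely many steps. The return map to $L$ is a monotone circle map, and all its orbits have the same mean return time $\tau$.*

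*(ii) If $\tau$ is irrational, there is no slow cycle. If $\tau$ is rational, the orbit of $(B,\dots,B)$ is a cycle $\mathcal C$, and every slow orbit lands on a cycle in finitely many steps. If $X\ne0$ all along $\mathcal C$, there are exactly two slow cycles, the stable cycle $\mathcal C$ and an unstable cycle $\mathcal C_s$. Otherwise $\mathcal C$ is the only one.*

*(iii) If $T$ and $D$ are algebraic numbers, then $\tau$ is rational.*

*(iv) If $T$ and $D$ are rational and their numerators in lowest terms share a prime factor, there are exactly two slow cycles. This includes every rational $T=D=R$ with $1<R<R_k$.*

To our knowledge, the theorem is new for $k\ge2$, and (iii) and (iv) are new already in the plane. Part (iii) combines our reduction with a transcendence theorem of Laurent and Nogueira [8].

Section 2 describes the solution flow, and Sec. 3 proves the theorem. Basins are treated in Sec. 4. Section 5 examines the hypotheses, and Sec. 6 concludes.

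## 2 Solution flow of eq. (2)

By scaling we set $B=1$. Put $u_n=\max(0,X_n)$. For $n\ge k$ we have $Y_n^{(j)}=1-Du_{n-j}$, and hence

$$X_{n+1}=1+Tu_n-Du_{n-k}.\tag{4}$$

The state at time $n\ge k$ determines the *window* $(u_{n-k},\dots,u_n)$, and the window determines the next state, both continuously. Cycles and their stability can therefore be read from $u$. After exponentiation, the equation for $u$ is a max-type difference equation whose boundedness was studied by Stević [9].

The fixed point is $\bar u=1/(1+D-T)$, and $1/D\le\bar u\le1$. The deviation $w_n=u_n-\bar u$ obeys

$$w_{n+1}=\max(-\bar u,\ Tw_n-Dw_{n-k}),\tag{5}$$

whose linear branch is

$$y_{n+1}=Ty_n-Dy_{n-k}.\tag{6}$$

In either equation, $k+1$ consecutive zeros force all terms, earlier and later, to vanish. The first property we need is the classical oscillation criterion [10].

**(A)** *A nonzero solution of eq. (5) or (6) takes both signs infinitely often.*

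Otherwise, one of $z=\pm w$ or $z=\pm y$ is eventually nonnegative and eventually satisfies $z_{n+1}\le Tz_n-Dz_{n-k}$. A late zero would make all later terms zero, so $z_n>0$ for large $n$. The ratios $\rho_n=z_{n+1}/z_n$ then satisfy
$$0<\rho_n\le T-D/(\rho_{n-1}\cdots\rho_{n-k}).$$
Thus $\rho=\limsup\rho_n$ is positive and $D\le\rho^k(T-\rho)$, contrary to (3).

**(B)** *Let $y_{-1}\le y_0\le\dots\le y_k$ with $y_k>0$, and let $y_n=Ty_{n-1}-Dy_{n-1-k}$ for $n\ge k$. Let $p\ge k$ be the first index with $y_{p+1}<y_p$. Then, for some $r\in\{p+k+1,\,p+k+2\}$,*

$$y_p>y_{p+1}>\dots>y_r,\qquad y_{p+k+1}<0,\qquad y_r\le-Dy_p.\tag{7}$$

The index $p$ exists by (A). The increments $\Delta_n=y_n-y_{n-1}$ satisfy $\Delta_n=T\Delta_{n-1}-D\Delta_{n-1-k}$ for $n\ge k+1$. Since $\Delta_0,\dots,\Delta_p\ge0>\Delta_{p+1}$, all of $\Delta_{p+1},\dots,\Delta_{p+k+1}$ are negative. In particular,
$$y_{p+k+1}=Ty_{p+k}-Dy_p<(T-D)y_p\le0.$$
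If $y_{p+k}\le0$, take $r=p+k+1$. If $y_{p+k}>0$, take $r=p+k+2$. In that case $y_{p+1}\ge y_{p+k}$ gives
$$y_{p+k+2}\le y_{p+k+1}-Dy_{p+k}=(T-D)y_{p+k}-Dy_p\le-Dy_p,$$
and the first inequality also shows $y_{p+k+2}<y_{p+k+1}$. This proves (B).

By (7), property (B) applies again to $-y$, starting from $p$, and so on. Hence $y$ consists of alternately nondecreasing and nonincreasing *runs*. Every run after the first begins with $k+1$ strict steps. The turning values alternate in sign, and their moduli grow by a factor of at least $D$ at each turn.

## 3 Dynamical properties of $\mathcal C$ and $\mathcal C_s$

### 3.1 Reduction to a one-dimensional section

The reduction takes two visits to $X\le0$. The first leaves a monotone window, and the second collapses that window onto $L$.

**(C)** *Every slow solution reaches a window with*

$$1/D>u_{n-k}\ge\dots\ge u_n=0.\tag{8}$$

First we find an index $c$ with

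$$w_{c-k},\dots,w_{c-1}\le0<w_c.\tag{9}$$

If $k+1$ consecutive terms of $w$ are nonpositive, let $c$ be the index of the next positive term, which exists by (A). If they are nonnegative, eq. (5) shows that the next negative term is followed by $k$ more negative terms, and we are in the former case.

From (9) and $T\ge1$ we get $w_{c-1}<w_c\le\dots\le w_{c+k}$. Thus (B) applies to the continuation $y$ of these terms by eq. (6). Its minima tend to $-\infty$, so there is a first $m_0>c$ with $y_{m_0}\le-\bar u$. We have $w_n=y_n$ for $c-1\le n<m_0$, and $X_{m_0}\le0$.

The index $m_0$ lies in a nonincreasing run that starts at some $p<m_0$, and $u$ is nondecreasing on $[p-k-1,p]$. Moreover,
$$Du_{m_0-1-k}=1+Tu_{m_0-1}-X_{m_0}>1.$$
Among $u_{m_0-1-k},\dots,u_{m_0-1}$, the terms below $1/D$ therefore form a nonincreasing final block, of some length $j$ with $0\le j\le k$. By eq. (4), $u_{m_0}=\dots=u_{m_0+k-j}=0$. The window at time $m_0+k-j$ is

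$$(u_{m_0-j},\dots,u_{m_0-1},0,\dots,0),\tag{10}$$

which proves (C).

Now shift time so that (8) holds at $n=-1$. Put $x_i=1-Du_{i-1-k}$ for $0\le i\le k$, and $x_i=1$ for $i>k$. Then $0<x_0\le\dots\le x_k=1$. Define the *pulse* $v$ by

$$v_n=0\quad(n<0),\qquad v_n=x_n+Tv_{n-1}-Dv_{n-1-k}\quad(n\ge0).\tag{11}$$

If $m\ge0$ is the first index with $v_m\le0$, then $X_n=v_n$ for $0\le n\le m$. The next property is the key estimate. It says that a descending pulse takes at most one value in $(0,1/D]$.

**(D)** *There is $p$ with $k\le p<m$ such that $v$ is nondecreasing on $[-1,p]$ and strictly decreasing on $[p,m]$, and $v_p\ge2\bar u$. Furthermore,*

$$v_n>1/D\qquad(m-1-k\le n\le m-2).\tag{12}$$

*If $v_m=0$, then also $v_{m-1}>1/D$.*

*Shape of the pulse.* For $1\le n\le k$,
$$v_n-v_{n-1}=(x_n-x_{n-1})+T(v_{n-1}-v_{n-2}).$$
So $v$ is increasing and convex on $[-1,k]$, and $v_k\ge1+v_0>1$. Hence (B) applies to $y=v-\bar u$ and provides $p$ and $r$. With $\kappa=D-T\ge0$ and $v_0\le1$, we have

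$$v_{k+1}=1+Tv_k-Dv_0\ge1+T-\kappa v_0\ge2-\kappa.\tag{13}$$

If $\kappa\ge1$, then $v_k>1\ge2\bar u$. If $\kappa<1$, then $v_{k+1}\ge2-\kappa\ge2/(1+\kappa)=2\bar u$. In both cases $v_p\ge2\bar u$. By (7), $v_r\le(1-D)\bar u<0$, and so $p<m\le r$.

*Steepness of the descent.* We claim that

$$p<n<m\ \text{ and }\ v_n\le1/D\quad\Longrightarrow\quad v_{n+1}<0.\tag{14}$$

This is clear if $n+1=r$. Otherwise $\sigma=n-k$ satisfies $1\le\sigma\le p$. It suffices to show $Dv_\sigma>2$, because then
$$v_{n+1}=1+Tv_n-Dv_\sigma<T/D-1\le0.$$

Suppose first that $\sigma\le k$. Iterating eq. (11) gives
$$\sum_{i=0}^{\sigma-1}T^{\sigma-1-i}(1-Dv_i)=v_n-T^\sigma v_k<0.$$
Both $T^{\sigma-1-i}$ and $1-Dv_i$ are nonincreasing in $i$. Chebyshev's sum inequality therefore yields $\sum_{i=0}^{\sigma-1}(1-Dv_i)<0$. Convexity and $v_{-1}=0$ give $v_i\le(i+1)v_\sigma/(\sigma+1)$. Hence
$$\sigma<D\sum_{i=0}^{\sigma-1}v_i\le\frac{\sigma}{2}\,Dv_\sigma,$$
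as required.

Suppose next that $k<\sigma\le p$. Then $v_\sigma\ge v_{k+1}\ge v_k>1$, which suffices when $D\ge2$. When $1<D<2$, (13) and $T\ge1$ give $Dv_\sigma\ge D(3-D)>2$. This proves (14).

*End of the proof.* We have $Dv_{m-1-k}=1+Tv_{m-1}-v_m>1$. If $m-2\le p$, then (12) follows by monotonicity. If $m-2>p$, then (14) and $v_{m-1}>0$ give $v_{m-2}>1/D$, and (12) follows from the shape of $v$. The last assertion of (D) follows from (14) if $m-1>p$, and from $v_p>1$ if $m-1=p$.

Substituting (12) into eq. (4), we obtain

$$X_m\le0,\qquad X_{m+1},\dots,X_{m+k-1}<0,\qquad X_{m+k}=1-Dv_{m-1}<1.\tag{15}$$

Thus every slow orbit is on $L$ at time $m+k$, with a window $(0,\dots,0,x)$ where $0\le x<1$. We use $x=\max(0,X)$ as the coordinate on $L$; all points of $L$ with $X\le0$ have the same image.

### 3.2 Construction of the Poincaré map

Let $S$ be the pulse with all $x_i=1$:

$$S_n=0\quad(n<0),\qquad S_n=1+TS_{n-1}-DS_{n-1-k}\quad(n\ge0).\tag{16}$$

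Let $N\ge0$ be the first index with $S_N\le0$. Let $s(t)$ be the piecewise linear interpolation of $S$, and let $t_*\in(N-1,N]$ be its first zero after $t=-1$. Then
$$s(t+1)=1+Ts(t)-Ds(t-k)\qquad(t\ge-1).$$
For $0<x\le1$, the sequence $s(n-1+x)$ is the pulse with $x_0=x$ and $x_i=1$ for $i\ge1$.

Applying (D) to the pulse that passes through $s(t_*)=0$ gives $s(t_*-1)>1/D$ and $s(t_*-k)>1/D$. This has two consequences. First, $s(t_*+1)=1-Ds(t_*-k)<0$, so $s<0$ on $(t_*,t_*+1]$. Second, the shape of $S$ gives a unique $t_1\in(t_*-1,t_*)$ with $s(t_1)=1/D$. The function $s$ exceeds $1/D$ on $[t_*-1,t_1)$ and decreases strictly on $[t_1,t_*]$.

Start from the window $(0,\dots,0,x)$ at time $-1$. Then $X_n=s(n+x)$ for $0\le n\le m$, where now $m=\lceil t_*-x\rceil$. By (15), the orbit first returns to $L$ after $m+k+1$ steps, at

$$P(x)=\max\bigl(0,\,1-Ds(t)\bigr),\qquad t=m-1+x\in[t_*-1,t_*).\tag{17}$$

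As $t$ runs over this interval, the right-hand side stays at $0$ up to $t_1$ and then increases strictly to $1$. So $P$ is a continuous nondecreasing map of degree one on the circle $\mathbb R/\mathbb Z$. It sends the closed arc $Z=[t_*-1,t_1]$ (mod 1) to $0$, and is injective elsewhere. Two cases occur.

**Case 1.** When $S_{N-1}\ge1/D$, we have $0\in Z$. Outside $Z$ there is a single affine branch,

$$P(x)=1-DS_{N-1}+D(S_{N-1}-S_N)x.\tag{18}$$

**Case 2.** When $S_{N-1}<1/D$, put
$$\eta=1-DS_{N-1},\qquad b=\frac{S_{N-1}}{S_{N-1}-S_N},\qquad a=\frac{S_{N-2}-1/D}{S_{N-2}-S_{N-1}}.$$
Here $b=t_*-N+1$ and $a=t_1-N+2$. Thus $0<b<a<1$, $0<\eta<1$, and

$$P(x)=\begin{cases}\eta+(1-\eta)x/b&(0\le x<b),\\ 0&(b\le x\le a),\\ \eta(x-a)/(1-a)&(a<x<1).\end{cases}\tag{19}$$

This map has no fixed point, since $P(x)>x$ on $[0,b)$ and $P(x)<x$ on $[b,1)$.

In both cases, $G(x)=P(x)-(m+k+1)$ on $[0,1)$ extends to a continuous nondecreasing lift with $G(x+1)=G(x)+1$. The mean return time is $\tau=-\lim_j G^j(x)/j$. By the classical theory of rotation numbers [11], this limit exists and is independent of $x$. This proves part (i).

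We also record which passages from $x$ to $P(x)$ contain a state with $X=0$. By (15), this requires $s(t+1)=0$ or $s(t)=1/D$, that is, $t=t_*-1$ or $t=t_1$. Thus

$$X=0\text{ occurs on the passage from }x\text{ to }P(x)\iff x\in\partial Z.\tag{20}$$

### 3.3 Periodic orbits of $P$

Every orbit through $L$ is slow. Indeed, the $k$ zeros of $u$ in (15) are either followed by another zero or preceded by $v_{m-1}<1/D\le\bar u$. Slow cycles therefore correspond one-to-one to periodic orbits of $P$, and these exist exactly when $\tau$ is rational.

Assume that $\tau$ is rational. All periodic orbits then have the same period $q$, and $P$ cyclically permutes the $q$ closed arcs cut out by any one of them. The count below is of a kind familiar for circle maps with a flat arc [12]; see also [8, Theorem 3].

**(a) Some periodic orbit $O$ is disjoint from $Z$.** Since $P^{-1}(0)=Z$, we have $0\notin O$, so $P$ is differentiable along $O$. Let $\Lambda$ be its multiplier. Let $I=(\alpha,\beta)$ be the arc of the complement of $O$ that contains $Z=[z_1,z_2]$.

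We claim that $P^q$ is affine on each side of $Z$ in $I$. If $q=1$, we are in Case 1 and this follows from (18). If $q\ge2$, the only break of $P$ outside $Z$ is $0=P(Z)$. It lies in $P(I)\ne I$, so it creates no new break in $P^q|_I$.

Both $\alpha$ and $\beta$ belong to $O$, so both slopes equal $\Lambda$. Since $P^q$ maps $I$ onto itself,
$$\Lambda=\frac{|I|}{|I|-|Z|}>1.$$
The value $\zeta$ of $P^q$ on $Z$ satisfies
$$z_1<\alpha+\Lambda(z_1-\alpha)=\zeta=\beta-\Lambda(\beta-z_2)<z_2.$$
So $\zeta$ is periodic and lies in the interior of $Z$, and its orbit contains $0$. Every point of $I$ is pushed away from the endpoints until it enters $Z$. Hence there are exactly two periodic orbits, and every point outside $O$ lands on the orbit of $0$.

Let $\mathcal C$ and $\mathcal C_s$ be the cycles of eq. (2) given by $0$ and by $O$. The cycle $\mathcal C_s$ is unstable because $\Lambda>1$. By (20), $X\neq0$ along $\mathcal C$, and $\mathcal C$ contains $k+1$ consecutive negative values of $X$. Nearby orbits in $\mathbb R^{k+1}$ have the same signs over one period. They therefore pass through $(1,\dots,1)$ and land on $\mathcal C$, so $\mathcal C$ is stable.

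**(b) Every periodic orbit meets $Z$.** Then the orbit of $0$ is the only one, and it meets $Z$ in a single point $\zeta$. If $\zeta$ were interior to $Z$, then $P^q$ would be constant near each point of this orbit. The displacement under $P^q$ would change sign between two consecutive points, giving a second periodic orbit. Thus $\zeta\in\partial Z$, and $X=0$ occurs on $\mathcal C$ by (20).

Take the closed arc between consecutive periodic points that has $\zeta$ as an endpoint and contains $Z$. The map $P^q$ has no fixed point in its interior and equals $\zeta$ on $Z$. All interior points therefore move towards $\zeta$ and reach it in finitely many steps. Every orbit of $P$ enters this arc, so $\mathcal C$ absorbs every slow orbit.

Cases (a) and (b) prove part (ii).

### 3.4 Algebraic and rational slopes

We use the following result, which rests on the transcendence of values of Hecke–Mahler series due to Loxton and van der Poorten.

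**Laurent–Nogueira [8, Theorem 2].** *Let $\lambda,\mu,\delta$ be real algebraic numbers with $0<\lambda<1$, $\mu>0$, $1-\lambda<\delta<1$ and $\mu(\lambda+\delta-1)<\delta$. Then the map of $[0,1)$ given by*
$$f(y)=\begin{cases}\lambda y+\delta&(0\le y<(1-\delta)/\lambda),\\ \mu(\lambda y+\delta-1)&((1-\delta)/\lambda\le y<1)\end{cases}$$
*has a rational rotation number.*

The two upper bounds on $\delta$ are together equivalent to the condition $\delta<d_{\lambda,\mu}$ of [8].

Let $T$ and $D$ be algebraic. In Case 1, $P(0)=0$, so $\tau$ is rational. In Case 2, the numbers $a,b,\eta$ are algebraic. The two nonconstant branches of (19) cover the circle, while their domains have total length less than one. So at least one of them has slope greater than one.

The reflection $x\mapsto1-x$ preserves the form (19), replaces $(a,b,\eta)$ by $(1-b,1-a,1-\eta)$, and exchanges the two slopes. It only changes the sign of the rotation number. We may thus assume $\eta>1-a$. Set
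$$\lambda=\frac{1-a}{\eta},\qquad\delta=a,\qquad\mu=\frac{b}{\lambda(1-\eta)}.$$
Then $(1-\delta)/\lambda=\eta<1$ and $\mu(\lambda+\delta-1)=b<\delta$, so the hypotheses hold. Direct substitution gives $P\circ f=\mathrm{id}$. The rotation number of $P$ is therefore the negative of that of $f$ modulo 1, and it is rational. This proves part (iii).

Now let $T$ and $D$ be rational, with numerators divisible by a prime $\ell$. Along the orbit of $(1,\dots,1)$, every $X_n$ is rational with denominator prime to $\ell$, and eq. (4) gives $X_n\equiv1\pmod\ell$. Hence $X_n\neq0$, and part (iv) follows from (ii) and (iii). If $T=D=R>1$ is rational, its numerator exceeds one, so such a prime exists. The theorem is proved.

For integer slopes, $S_{N-1}\ge1>1/D$, so Case 1 holds. If $S_N<0$, both cycles have period $N+k+1$, and eq. (18) places $\mathcal C_s$ on $L$ at
$$x_s=\frac{DS_{N-1}-1}{D(S_{N-1}-S_N)-1}.$$
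For the slopes $T=D=2$ of eq. (1), condition (3) holds exactly for $k\le3$. Table 1 lists the values given by eq. (16). Its first row is the result of [3].

**Table 1.** The two slow cycles for $T=D=2$.

| $k$ | $N$ | $S_{N-1}$ | $S_N$ | period | $x_s$ |
|---|---|---|---|---|---|
| 1 | 5 | 1 | $-7$ | 7 | $1/15$ |
| 2 | 8 | 25 | $-7$ | 11 | $7/9$ |
| 3 | 19 | 3169 | $-543$ | 23 | $6337/7423$ |

## 4 Basins of $\mathcal C_s$

Suppose that there are two slow cycles. On $L$, only the finite set $O$ leads to $\mathcal C_s$. Away from $L$, consider the $(k+1)$-dimensional set $U$ of windows satisfying (9), which every slow orbit enters. We show that *the points of $U$ not absorbed by $\mathcal C$ lie in countably many hyperplanes*.

Fix the time $m_0$ and the block length $j$ in the proof of (C). Until time $m_0-1$ the motion is an iterate of the invertible linear map (6). Thus $u_{m_0-1-k},\dots,u_{m_0-1}$ serve as affine coordinates for the initial window. If $j=0$, the orbit lands on $\mathcal C$. If $j\ge1$, then (10) and the linearity of eq. (11) give the next pulse as

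$$v_n=S_n-D\sum_{i=0}^{j-1}u_{m_0-j+i}\,(S_{n-i}-S_{n-i-1}).\tag{21}$$

By (15), the orbit reaches $\mathcal C_s$ only if $v_{m-1}=\gamma$ for one of the finitely many $\gamma\in(0,1/D)$ with $1-D\gamma\in O$. For fixed $m$, this is an affine equation in our coordinates. It can hold identically only if $S_{m-1}=S_{m-2}=\gamma$.

That is impossible. Each run of $S-\bar u$ begins with $k+1$ strict steps. After these, $\Delta_{n+1}=T\Delta_n-D\Delta_{n-k}$ shows that a zero increment can be followed within the run only by zero increments. Two equal consecutive terms are therefore a turning value. By (B) and (D), turning values of $S-\bar u$ have modulus at least $\bar u$, whereas $0<\gamma<\bar u$.

There are countably many choices of $(m_0,j,m,\gamma)$, so the claim follows. In particular, $\mathcal C$ absorbs almost every point of $U$. These hyperplanes are pulled back by powers of the linear branch, as are the spirally arranged segments found in [3] for eq. (1).

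## 5 Discussion

**The gaps in the planar model.** For $k=1$, part (iv) says that every rational $R\in(1,4)$ has exactly one stable and one unstable cycle, and that they absorb all orbits except the fixed point. The pair is therefore still present at every rational point of the gaps described in [4,5].

For example, $R=1.9$ gives $N=5$, $S_3=4.249$, $S_4=0.3141$ and $S_5=-6.47631$. Then $b<0.05<\eta=0.40321<0.94<a$, so $P^2(0)=0$, with return times 7 and 6. The cycle of length $6+7$ seen in [4] is thus accompanied by exactly one unstable cycle of period 13.

For every $k$, the parameters with two slow cycles form an open dense subset of (3). The set is open because it is described by finitely many strict signs along $\mathcal C$. It is dense because it contains all rational pairs with even numerators.

**The bound $D>D_k(T)$ is necessary.** Suppose $D\le D_k(T)$, with the other conditions in (3) retained. Then $\rho^k(T-\rho)=D$ has a root $\rho>0$, and $D\ge T$ forces $\rho>1$. By induction, the increments of $S$ satisfy $\Delta_{n+1}\ge\rho\Delta_n$. Hence the orbit of $(1,\dots,1)$ diverges.

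**Algebraicity cannot be dropped.** The function $s$ changes sign strictly at $t_*$. So $t_*$ and $G$ depend continuously on $(T,D)$, and therefore so does $\tau$. At $R=R_k$ all $S_n$ with $n\ge0$ are positive, so $N\to\infty$ and $\tau\to\infty$ as $R\uparrow R_k$. Consequently, for every $k$, uncountably many $R$ give an irrational $\tau$. By (iii), all of them are transcendental.

**Orbits that are not slow.** Restricting to slow oscillations is customary for delay equations, including those with a non-negativity constraint [13]. For $k=1$ it is no restriction: if $w_{n-1}$ and $w_n$ have opposite signs, then $w_{n+1}$ has the sign of $w_n$.

For $k=2$, suppose that $w_n$ and $w_{n+1}$ lie on the same side of zero, equality allowed. By eq. (5), either $w_{n-1}$ or $w_{n+2}$ lies on that side too. A nonconstant orbit that is not slow must therefore alternate strictly in sign from $n=1$ on. Equation (5) then gives
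$$|w_{n+1}|+T|w_n|\le D|w_{n-2}|.$$
Summing over $n$ shows that $\sum|w_n|<\infty$ when $D<T+1$. In particular, for every rational $T=D\in(1,3\sqrt3/2)$, every orbit in $\mathbb R^3$ either converges to the fixed point or lands on $\mathcal C$ or $\mathcal C_s$.

For even $k$ and $D\ge T+1$, the sequence $u=0,1,0,1,\dots$ is an additional cycle that is not slow. So the restriction is needed in general. We have not classified such rapid oscillations, and slopes with $T<1$ or $D<T$ are outside our results.

## 6 Conclusion

The two-cycle structure of the planar max-plus Sel'kov model extends to the slow oscillations of eq. (2) in every dimension. Under (3), two visits to $X\le0$ bring these orbits onto a line segment, where the dynamics is the explicit circle map (17). There are at most two slow cycles. For algebraic slopes, every slow orbit becomes periodic in finitely many steps. For every rational slope on the Sel'kov line $1<R<R_k$, there are exactly two slow cycles, one stable and one unstable.
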